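\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.}}{\hfill$\square$\medskip}

\newcommand{\w}{\wedge}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hfp}{H\mathbb{F}_p}
\newcommand{\bc}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\thk}{\mathsf{th}}
\newcommand{\GSC}{\mathsf{GSC}}
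\newcommand{\SDGSC}{\mathsf{SDGSC}}
\newcommand{\LTC}[1]{\mathsf{LTC#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Strongly dualizable generators for smashing localizations]{Strongly dualizable generators for smashing localizations on localized categories of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolcott proved that localization away from strongly dualizable objects is smashing, and conjectured the converse. We prove a converse theorem which constructs strongly dualizable generators without classifying the localizations. It applies, at every prime and every height $n\geq 2$, to the $K(n)$-acyclic part of the $T(n)$-local category. Every smashing localization on that category is generated by one strongly dualizable object, although all versions of the telescope conjecture fail there. For localization at a wedge of ring spectra, in contrast, Wolcott's conjecture is equivalent to the localized telescope conjectures; this settles the $BP$-local case. We also determine all homological localizations of spectra on which every smashing localization is generated by compact objects.
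\end{abstract}

\maketitle

\section{Introduction}

Let $\Sp$ be the category of $p$-local spectra. The Generalized Smashing Conjecture ($\GSC$) asserts that every smashing localization is generated by compact objects. It is false in $\Sp$, since Burklund, Hahn, Levy and Schlank \cite{BHLS} disproved the telescope conjecture at all primes and all heights $n\geq 2$. Their theorem says that the fiber $A(n)$ of $T(n)\to L_nT(n)$ is nonzero.

The same questions can be asked in the category $\LL_Z$ of spectra local with respect to a spectrum $Z$. Here strongly dualizable objects need not be compact. Wolcott \cite[Thm.~A]{Wol} showed that any set of them still generates a smashing localization, and called the converse the Strongly Dualizable Generalized Smashing Conjecture ($\SDGSC$). He treated the harmonic, $E(n)$-, $K(n)$-, $\hfp$- and $I$-local categories, and left the $BP$-local case open. Heard \cite{Hea} proved both conjectures for $Z=K(k)\vee\cdots\vee K(n)$. Liang \cite{Lia} has recently developed a general theory of the $\SDGSC$, and shows that it fails in the $T(n)$-local category for $n\geq2$.

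The positive results just mentioned proceed by listing the smashing localizations, which turn out to be generated by images of finite spectra. Our first theorem needs no list. It builds new strongly dualizable objects inside a given category of acyclics.\\

\noindent\textbf{Theorem A:} Let $\T$ be a presentably symmetric monoidal stable $\infty$-category whose unit $\one$ is a compact generator, and let $Z\in\T$. Suppose given maps $\one\to U_1\to U_2\to\cdots$ and compact objects $P_1,P_2,\dots$ such that
\begin{enumerate}
\item $Z\w\colim_k U_k=0$;
\item $P_k\to U_k\w P_k$ is a split monomorphism for each $k$;
\item the $P_k$ all generate the same thick subcategory, and $Z\in\loc(P_1)$.
\end{enumerate}
Then every smashing localization on $\T$ induces on $\LL_Z$ a localization away from a set of strongly dualizable objects. If $\pi_*\one$ is countable, one object suffices.\\

Our main application is to $Z=A(n)$, where $U_k$ is the $2k$-skeleton of $MU$. The existence of the $P_k$ is then Theorem~\ref{small}, which rests on a periodicity theorem for graded $\EE_2$-rings. The localized telescope conjectures $\LTC1_n$, $\LTC2_n$, $\LTC3_n$ of \cite{Wol} are recalled in Section~\ref{sect-ltc}.\\

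\noindent\textbf{Theorem B:} Let $p$ be any prime and $n\geq 2$. Every smashing localization on the $A(n)$-local category is localization away from a single strongly dualizable object. Thus the $\SDGSC$ holds in this category, while $\LTC1_n$, $\LTC2_n$ and $\LTC3_n$ all fail.\\

Since $\bc{T(n)}=\bc{K(n)}\vee\bc{A(n)}$, the $\SDGSC$ holds on both pieces of the $T(n)$-local category, and fails only because of the way they are glued. We also obtain a substitute for the $\GSC$ in $\Sp$: every smashing localization on spectra is determined by a finite spectrum and finitely many strongly dualizable $A(i)$-local spectra (Corollary~\ref{spectra}).

Wolcott asked whether the localized version $l_n$ of $L_n$ is always smashing, and expected that if so, the $\SDGSC$ would imply $\LTC2_n$. We show that $l_n$ is always smashing, but Theorem B refutes the implication. For ring spectra both the implication and its converse are true.\\

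\noindent\textbf{Theorem C:} Let $Z$ be Bousfield equivalent to a wedge of ring spectra. The following are equivalent.
\begin{enumerate}
\item The $\SDGSC$ holds in $\LL_Z$.
\item All localized telescope conjectures hold in $\LL_Z$, for all $n$.
\item $A(n)\w Z=0$ for all $n$.
\item Every smashing localization on $\LL_Z$ is zero, the identity, or some $l_n^f$.
\end{enumerate}
In particular the $\SDGSC$ holds in the $BP$-local category.\\

The equivalence of (2) and (3) needs no hypothesis on $Z$. Neither does the following converse to Heard's theorem.\\

\noindent\textbf{Theorem D:} Let $Z$ be any nonzero spectrum. The $\GSC$ holds in $\LL_Z$ if and only if $\bc Z=\bc{K(k)\vee K(k+1)\vee\cdots\vee K(n)}$ for some $0\leq k\leq n<\infty$.\\

We do not decide the $\SDGSC$ for every $Z$; see Question~\ref{open}. In particular, Theorem C does not cover Wolcott's example $Z=I$.

The proof of Theorem A starts from Krause's idempotent ideals of maps between compact objects \cite{Kra}. It subdivides such maps repeatedly, as in Efimov's Urysohn lemma for dualizable categories \cite{Efi}. The objects it produces are modeled on almost finitely presented modules \cite{GR}, and on the invertible objects that continuous functions define in Tamarkin-type categories of sheaves \cite{KZ,Sch}. Other borrowed ideas are credited where they are used.

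Section~\ref{sect-prelim} contains background, and Section~\ref{sect-ltc} treats the localized telescope conjectures. Theorem A is proved in Section~\ref{sect-A}, Theorem B in Section~\ref{sect-B}, and Theorems C and D in Section~\ref{sect-other}.

\section{Preliminaries}\label{sect-prelim}

\subsection{Categorical setting}
Throughout, $\T$ is a presentably symmetric monoidal stable $\infty$-category whose unit is a compact generator. We write $\w$ for the tensor product, $F(-,-)$ for function objects, $DX=F(X,\one)$, $\End X=F(X,X)$ and $\pi_*X=[\one,X]_*$. The localizing and thick subcategories generated by $X$ are $\loc(X)$ and $\thk(X)$.

The compact objects of $\T$ are the strongly dualizable ones, and every object is a filtered colimit of them. Localizing subcategories are tensor ideals, and thick subcategories are closed under smashing with compact objects. A compact $P$ is a retract of $P\w DP\w P$. Hence, for compact $P$ and $P'$,
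\begin{equation}\label{thick}
\thk(P)=\thk(P')\quad\Longrightarrow\quad\thk(P\w P')=\thk(P).
\end{equation}

\subsection{Background on localization}
For $Z\in\T$, let $L=L_Z$ be the localization whose acyclics are $\bc Z=\{X\mid X\w Z=0\}$. Bousfield classes are ordered by reverse inclusion. The category $\LL_Z$ of local objects has tensor product $L(X\w Y)$, and $L:\T\to\LL_Z$ is symmetric monoidal and preserves colimits. The undecorated symbol $\w$ always refers to $\T$. A localization is \emph{generated by}, or is \emph{localization away from}, a set $\mathcal G$ of objects if its acyclics are $\loc(\mathcal G)$.

Smashing localizations on $\T$ correspond to triangles $e\to\one\to f$ with $e\w f=0$, the localization being $f\w-$ \cite{BF}. The same holds in $\LL_Z$. Since $L$ preserves such triangles, a smashing localization $L'$ on $\T$ \emph{induces} a smashing localization $X\mapsto L(L'\one\w X)$ on $\LL_Z$. Its acyclics are the objects $LX$ with $X\in\Ker L'$. The next lemma is well known; compare \cite{Lia}.

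\begin{lemma}\label{induced}
If $e\to\one\to f$ is a triangle in $\T$ with $e\w f=0$, then every smashing localization on $\LL_e$ is induced from $\T$.
\end{lemma}

\begin{pf}
Let $C\to L\one\to B$ be its triangle, so that $e\w C\w B=0$. Let $f'$ be the cofiber of $e\w C\to e\w L\one\simeq e\to\one$. There is a triangle $e\w B\to f'\to f$, so $e\w C\w f'=0$. Thus $f'\w-$ is a smashing localization on $\T$. As $e\w f'\simeq e\w B$, it induces a localization with the given acyclics.
\end{pf}

\subsection{Background on spectra}
All spectra, including $MU$, are $p$-local. We use the nilpotence, periodicity and thick subcategory theorems \cite{HS,Rav92}. Let $F(n)$ be a finite ring spectrum of type $n$. The smashing localizations $L_n$ and $L_n^f$ have triangles
$$C_nS\to S\to L_nS,\qquad C_n^fS\to S\to L_n^fS.$$
Here $\bc{L_nS}=\bc{K(0)\vee\cdots\vee K(n)}$ and $\Ker L_n^f=\loc(F(n+1))$. We set $L_{-1}=L_{-1}^f=0$. If $X$ is finite of type $n$, then $L_n^fX$ is the telescope of a $v_n$ self-map. Put
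$$T(n)=L_n^fF(n),\qquad A(n)=C_nS\w T(n),\qquad e_n=C_nS\w C_{n-1}^fS\w L_n^fS.$$
Then $\loc(e_n)=\loc(A(n))$ and $e_n\w e_n\simeq e_n$. We have \cite{HP}
$$\bc{T(n)}=\bc{K(n)}\vee\bc{A(n)},\qquad \bc{L_n^fS}=\bc{T(0)\vee\cdots\vee T(n)}.$$
Also $BP\w A(n)=0=MU\w A(n)$ by \cite[Thm.~2.7]{Rav93}. The spectrum $A(n)$ is zero for $n\leq1$, and nonzero for $n\geq 2$ \cite{BHLS}.

Write $K(\infty)=\hfp$ and $\sigma(X)=\{0\leq i\leq\infty\mid K(i)\w X\neq0\}$. If $i\in\sigma(X)$, then $\bc{K(i)}=\bc{K(i)\w X}\leq\bc X$. Moreover $\sigma(X\w Y)=\sigma(X)\cap\sigma(Y)$. Call $\sigma(X)$ \emph{unbounded} if it is infinite or contains $\infty$. The following facts are known.

\begin{lemma}\label{facts}
Let $R$ be a ring spectrum and $X$ any spectrum.
\begin{enumerate}
\item If $K(n)\w R=0$, then $T(n)\w R=0$.
\item If $\hfp\w R=0$, then $\bc R=\bigvee_{n<\infty}\bc{T(n)\w R}$.
\item If $i\leq j\leq\infty$, then $K(i)\w L_{K(j)}S\neq0$.
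\item If $\sigma(X)$ is unbounded, then $S/p$ is $X$-local.
\end{enumerate}
\end{lemma}

\begin{pf}
By the nilpotence theorem, a ring spectrum with empty $\sigma$ is zero. For (1), apply this to $T(n)\w R$. For (2), the unit vanishes in some $BP/I_m\w R$, because $\hfp=\colim BP/I_m$. So $K(i)\w R=0$ for $m\leq i\leq\infty$, whence $F(m)\w R=0$ and $R\simeq L^f_{m-1}R$. Part (3) is \cite[Prop.~5.3]{HSt} for finite $j$, and is clear for $j=\infty$. Part (4) is classical if $\infty\in\sigma(X)$. Otherwise it follows from Hovey's theorem that finite torsion spectra are local with respect to any infinite wedge of distinct Morava $K$-theories \cite{Hov}.
\end{pf}

\section{Local versions of the telescope conjecture}\label{sect-ltc}

Let $Z$ be any spectrum. Following \cite{Wol}, let $l_n^f$ and $l_n$ be the localizations on $\LL_Z$ at $\bigvee_{i\leq n}LT(i)$ and $\bigvee_{i\leq n}LK(i)$, and consider these statements.
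$$\begin{array}{ll}
\LTC1_n: & LT(n)\text{ and }LK(n)\text{ have the same Bousfield class in }\LL_Z.\\
\LTC2_n: & l_n^f\to l_n\text{ is an equivalence.}\\
\LTC3_n: & l_n(LX)\simeq L(L_n^fX)\text{ for every finite }X\text{ of type }n.
\end{array}$$

\begin{theorem}\label{ltc}
The functors $l_n^f$ and $l_n$ are induced by $L_n^f$ and $L_n$, and so are smashing. Moreover
$$\LTC1_n\iff\LTC3_n\iff A(n)\w Z=0,$$
and $\LTC2_n$ holds if and only if $A(i)\w Z=0$ for all $i\leq n$.
\end{theorem}

\begin{pf}
A local spectrum $Y$ is $LX$-acyclic in $\LL_Z$ exactly when $Y\w X\w Z=0$. Comparing acyclics gives the first claim. It also shows that $\LTC1_n$ means $\bc{T(n)\w Z}=\bc{K(n)\w Z}$. This holds if $A(n)\w Z=0$, and the converse follows by smashing with $C_nS$. The claim about $\LTC2_n$ follows in the same way, after smashing with each $T(i)$.

Finally, $\LTC3_n$ says that $L(L_nX)\simeq L(L_n^fX)$. This holds if $A(n)\w Z=0$, since the fiber of $L_n^fX\to L_nX$ has class $\bc{A(n)}$. Conversely, smashing such an equivalence with $C_nS\w Z$ gives $A(n)\w Z=0$.
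\end{pf}

\begin{proposition}\label{necessary}
If the $\SDGSC$ holds in $\LL_Z$ and $K(n)\w Z\neq0$, then $A(n)\w Z=0$.
\end{proposition}

\begin{pf}
Let $X\in\Ker l_n$ be strongly dualizable in $\LL_Z$. The ring spectrum $\End X$ is the tensor product in $\LL_Z$ of $X$ with its dual, so it lies in $\Ker l_n$. Since $n\in\sigma(Z)$, it is $K(n)$-acyclic. By Lemma~\ref{facts}(1) it is $T(n)$-acyclic, and so is its module $X$.

The objects $X$ with $T(n)\w Z\w X=0$ form a localizing subcategory of $\LL_Z$. By the $\SDGSC$ it contains $\Ker l_n$, and in particular $LC_nS$.
\end{pf}

\section{Constructing strongly dualizable generators}\label{sect-A}

In this section we fix data as in Theorem A and a smashing localization $L'$ on $\T$. Replacing each $P_k$ by $P_k\oplus\Sigma P_k$ preserves the hypotheses, and arranges that
\begin{equation}\label{filt}
P_k\text{ has a finite filtration whose quotients are suspensions of }P_k\w P_{k+1}.
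\end{equation}
This is Thomason's trick \cite{Tho}. The objects with such a filtration form a triangulated subcategory. By \eqref{thick}, the original object $P$ is a summand of some $P\oplus P'$ in this subcategory, and the cofiber of $0\oplus\mathrm{id}$ is $P\oplus\Sigma P$.

\subsection{Nearly compact objects}

\begin{definition}
An object $M\in\T$ is \emph{nearly compact} if for every $k$ there is a triangle $M_k\to M\to P_k\w N_k$ with $M_k$ compact and $N_k$ arbitrary.
\end{definition}

\begin{lemma}\label{dualizable}
If $M$ is nearly compact, then $LM$ is strongly dualizable in $\LL_Z$.
\end{lemma}

\begin{pf}
Let $\Theta(M,Y)$ be the cofiber of $DM\w Y\to F(M,Y)$. It is exact in $M$ and vanishes for compact $M$. So for every $k$,
$$\Theta:=\Theta(M,Y)\simeq\Theta(P_k\w N_k,Y)\simeq DP_k\w\Theta(N_k,Y).$$
Since $DP_k$ is a retract of $P_k\w DP_k\w DP_k$, hypothesis (2) shows that the map $\pi_*(\Theta\w Z)\to\pi_*(U_k\w\Theta\w Z)$ is injective. The colimit of the targets is zero by (1). Hence $\Theta\w Z=0$.

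If $Y$ is local, then $F(M,Y)=F(LM,Y)$ is local, so $L(DM\w Y)\to F(LM,Y)$ is an equivalence. The case $Y=L\one$ identifies $LDM$ with the dual of $LM$. The general case then says that $LM$ is strongly dualizable.
\end{pf}

\subsection{Factorizations}
Let $J$ be the class of maps between compact objects which factor through an object of $\Ker L'$, or equivalently are sent to zero by $L'$. The following is essentially due to Krause \cite{Kra}.

\begin{lemma}\label{idem}
A map from a compact object $E$ to an object $X\in\Ker L'$ factors through a map $E\to E'$ in $J$. Consequently every map in $J$ is a composite of any prescribed number of maps in $J$.
\end{lemma}

\begin{pf}
Write $X$ as a filtered colimit of compact objects $X_i$. The map lifts to some $X_i$. Since $\colim L'X_i=0$, the composite $E\to L'X_j$ is zero at some later stage $j$; take $E'=X_j$. If $X$ maps onward to a compact object, then the composite from $E'$ to that object also lies in $J$. So every map in $J$ is a composite of two such maps.
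\end{pf}

For a map $g:X\to X'$, let $\Fac(g)$ be the $\infty$-category of factorizations $X\to N\to X'$ of $g$. We denote a factorization by its middle term. The next lemma assembles factorizations along a filtration. The direct sum in part (2) is the essential point, since a long extension of objects of the form $P_k\w N$ need not have that form.

\begin{lemma}\label{glue}
Let $V$ have a finite increasing filtration with quotients $Q_1,\dots,Q_m$, and let $E_m\xrightarrow{u_m}\cdots\xrightarrow{u_1}E_0$ have composite $u$. There is a functor
$$\Gamma:\prod_{j=1}^m\Fac(Q_j\w u_j)\longrightarrow\Fac(V\w u)$$
which preserves sequential colimits and has the following properties.
\begin{enumerate}
\item $\Gamma(N_1,\dots,N_m)$ has a finite filtration with quotients $N_1,\dots,N_m$.
\item Given maps of factorizations $N_j\to N_j'$, the cofiber of $\Gamma(N)\to\Gamma(N')$ is $\bigoplus_jN_j'/N_j$.
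\end{enumerate}
\end{lemma}

\begin{pf}
For $m=1$ take the identity. For $m=2$, write $V$ as the fiber of a map $\delta:Q_2\to\Sigma Q_1$. Let $\Gamma(N_1,N_2)$ be the fiber of the composite
$$\theta:N_2\to Q_2\w E_1\xrightarrow{\delta\w E_1}\Sigma Q_1\w E_1\to\Sigma N_1.$$
There is a natural commutative diagram
$$\xymatrix@C=14pt{
Q_2\w E_2\ar@{=}[r]\ar[d]^{\delta\w E_2}&Q_2\w E_2\ar[r]\ar[d]^{\delta\w u_2}&N_2\ar[r]\ar[d]^\theta&Q_2\w E_1\ar[r]\ar[d]^{\delta\w u_1}&Q_2\w E_0\ar[d]^{\delta\w E_0}\\
\Sigma Q_1\w E_2\ar[r]&\Sigma Q_1\w E_1\ar[r]&\Sigma N_1\ar[r]&\Sigma Q_1\w E_0\ar@{=}[r]&\Sigma Q_1\w E_0}$$
whose outer rectangle is the smash product of the arrows $\delta$ and $u$. Taking vertical fibers exhibits $\Gamma(N_1,N_2)$ as a factorization of $V\w u$.

Property (1) and the claim about colimits are clear. The cofiber in (2) is the fiber of a map $N_2'/N_2\to\Sigma N_1'/N_1$. This map is zero, because it factors through the cofiber of the identity of $Q_2\w E_1$. For $m>2$, put $\Gamma(N_1,\dots,N_m)=\Gamma(\Gamma(N_1,\dots,N_{m-1}),N_m)$.
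\end{pf}

\begin{proposition}\label{urysohn}
For every $u\in J$, the map $P_1\w u$ factors through a nearly compact object of $\Ker L'$.
\end{proposition}

\begin{pf}
For each $k$ fix a filtration \eqref{filt}, with quotients $\Sigma^{r_j}P_k\w P_{k+1}$ for $1\leq j\leq m$. Here $m$ and the $r_j$ depend on $k$. For each $k$ and each $u:E\to E'$ in $J$, use Lemma~\ref{idem} to choose a decomposition
$$u\simeq u_1\circ\cdots\circ u_m\circ u'$$
into maps in $J$. Choose also a factorization of $u'$ through an object $X\in\Ker L'$.

We define $M^l(k,u)\in\Fac(P_k\w u)$ by induction on $l$, for all $k$ and $u$ at once:
$$M^0(k,u)=P_k\w E,\qquad M^{l+1}(k,u)=\Gamma\Big(\big(\Sigma^{r_j}P_k\w M^l(k+1,u_j)\big)_{j=1}^m\Big).$$
The right side is a factorization of $P_k\w(u_1\cdots u_m)$, and we precompose with $P_k\w u'$. All these objects are compact, by Lemma~\ref{glue}(1).

There are maps of factorizations $M^0(k,u)\to P_k\w X\to M^1(k,u)$. Applying $\Gamma$ inductively gives maps $M^l(k,u)\to M^{l+1}(k,u)$. By Lemma~\ref{glue}(1), each passes through a factorization whose middle term lies in $\Ker L'$. Therefore
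$$M(k,u)=\colim_lM^l(k,u)$$
is a factorization of $P_k\w u$ with $L'M(k,u)=0$.

Since $\Gamma$ preserves sequential colimits, Lemma~\ref{glue}(2) gives
$$M(k,u)/M^{l+1}(k,u)\simeq\bigoplus_j\Sigma^{r_j}P_k\w\big(M(k+1,u_j)/M^l(k+1,u_j)\big).$$
By induction on $l$, the cofiber $M(k,u)/M^l(k,u)$ has the form $P_k\w\cdots\w P_{k+l-1}\w N$. Thus $M(1,u)$ is nearly compact.
\end{pf}

\begin{pf}[Proof of Theorem A]
Let $\mathcal M\subseteq\Ker L'$ be the localizing subcategory generated by the $M(1,u)$, with $u$ ranging over the isomorphism classes in $J$. We claim that $P_1\w X\in\mathcal M$ for all $X\in\Ker L'$. As $\mathcal M$ is generated by a set, it suffices to show that $Y'=DP_1\w Y$ is $L'$-local whenever $Y$ is right orthogonal to $\mathcal M$.

Let $e'$ be the fiber of $\one\to L'\one$. By Proposition~\ref{urysohn}, every $u\in J$ induces zero on $[-,Y']$. So by Lemma~\ref{idem}, the map $e'\w Y'\to Y'$ induces zero on $[E,-]$ for all compact $E$. By duality and passage to filtered colimits, its smash product with any object is zero on $\pi_*$. But its smash product with $e'$ is an equivalence with target $e'\w Y'$. Hence $e'\w Y'=0$, which proves the claim.

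Next let $e\to\one\to f$ be the triangle of localization away from $P_1$. Hypothesis (3) gives $f\w Z=0$, so $L\one\simeq Le\in\loc(LP_1)$. It follows that in $\LL_Z$,
\begin{equation}\label{same}
\loc(L(P\w X))=\loc(LX)\quad\text{whenever }\thk(P)=\thk(P_1).
\end{equation}
The claim now shows that the $LM(1,u)$ generate the induced localization. They are strongly dualizable by Lemma~\ref{dualizable}.

If $\pi_*\one$ is countable, then $J$ has countably many isomorphism classes $u^1,u^2,\dots$. Put
$$M=\bigoplus_{i\geq1}P_1\w\cdots\w P_i\w M(1,u^i).$$
Each summand is nearly compact, and the sum of those with $i\geq k$ has the form $P_k\w N$. So $M$ is nearly compact. By \eqref{thick} and \eqref{same}, $LM$ alone generates the localization.
\end{pf}

\begin{example}
Let $\Lambda$ be any commutative ring with elements $x_1,x_2,\dots$ satisfying $x_k=x_{k+1}^p$. In the derived category of $\Lambda$, let $U_k=P_k$ be the Koszul complex on $x_k$. Let $Z$ be the tensor product of the fibers of $\Lambda\to\colim U_k$ and $\Lambda\to\Lambda[1/x_1]$. Then $\LL_Z$ is the category of derived $x_1$-complete almost $\Lambda$-modules. By Theorem A and Lemma~\ref{induced}, it satisfies the $\SDGSC$. The derived category of $\Lambda$ itself need not \cite{Kel}.
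\end{example}

\section{The $A(n)$-local category}\label{sect-B}

Most of this section is devoted to the following theorem, in which $MU^{(2k)}$ denotes the $2k$-skeleton of $MU$.

\begin{theorem}\label{small}
For all $n,k\geq1$ there is a finite spectrum $P$ of type $n$ such that $L_n^fP\to MU^{(2k)}\w L_n^fP$ is a split monomorphism.
\end{theorem}

A \emph{graded} spectrum is a sequence $R=\{R_N\}_{N\geq0}$, and we call $N$ the \emph{weight}. We will use a graded ring whose homology is polynomial on classes $b_0,\dots,b_k$ of weight one. After coning off $k$ self-maps, $b_0$ will act invertibly on $K(n)$-homology in large weights. Then $P$ can be any one of those weights. We first need a source of self-maps.

\subsection{A periodicity theorem}
Write $\Ext^{s,t}(Y)$ for the Adams--Novikov $E_2$-term of $Y$. The following is a known consequence of J.~Smith's construction; compare \cite{HPS}.

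\begin{lemma}\label{line}
For every $\ell$ there are a nonzero finite spectrum $W$ with even cells and a constant $c$ with the following property. For every connective $Y$ with finite homotopy groups, $\Ext^{s,t}(Y\w\End W)=0$ when $t<\ell s-c$.
\end{lemma}

\begin{pf}
Let $\mathcal P$ be the quotient of the Steenrod algebra by the Bockstein, and fix finitely many of its elements $P^i_j$ with $i<j$. For large $m$, the cohomology of $\CC P^m$ has a nonzero free summand over each algebra $\mathbb F_p[P^i_j]/(P^i_j)^p$. Smith's construction \cite[App.~C]{Rav92} gives a nonzero summand $W$ of a smash power of $\CC P^m$ whose cohomology is free over each of them. If enough $P^i_j$ are included, the vanishing theorems of \cite{AD,MW} give $\Ext^{s,t}_{\mathcal P}(H^*W,\mathbb F_p)=0$ for $t<\ell s-c'$, for some $c'$.

Now filter the comodule $BP_*(Y\w DW)$ by powers of $(p,v_1,\dots)$, and then by degree. The filtration is finite in each degree. Its quotients are suspensions of $\mathbb F_p$, in degrees bounded below independently of $Y$. Tensoring with $BP_*W$ gives the result.
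\end{pf}

As in Hopkins and Smith's proof of periodicity \cite{HS}, we will bound the length of the differentials on $x^N$ independently of $N$. The bound comes from homological stability for free $\EE_2$-algebras, in the form of a vanishing line as in \cite{GKRW}.

\begin{lemma}\label{stab}
Let $d>0$ be even, and let $V$ be a $d$-connective spectrum of finite type with $\pi_dV=\ZZ_{(p)}\{\xi\}$. Let $\FF$ be the free graded $\EE_2$-ring on $V$ in weight one, and put $\lambda=d+\frac12$. Then the cofiber $\FF/\xi$ of multiplication by $\xi$ has $\pi_t(\FF/\xi)_N=0$ for $t<\lambda N$.
\end{lemma}

\begin{pf}
The mod $p$ homology of $\FF$ depends only on that of $V$, and was computed by F.~Cohen \cite[Ch.~III]{CLM}. It is free graded commutative, and polynomial if $p=2$. Its generators are basic Browder brackets in a basis of $H_*V$, and classes obtained from these by iterated operations.

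A basis element other than $\xi$ has degree at least $d+1$. A bracket of weight $N\geq2$ has degree at least $dN+N-1\geq\lambda N$. An operation multiplies the weight by $p$, and sends degree $t$ to $pt+p-1$ or, for odd $p$, to $pt+p-2$. So it preserves the inequality $t\geq\lambda N$. For odd $p$ no operation applies to $\xi$, since $d$ is even. For $p=2$ the operation on $\xi$ has weight $2$ and degree $2d+1=2\lambda$.

Thus $\xi$ is a polynomial generator, and all other generators satisfy $t\geq\lambda N$. The Hurewicz theorem finishes the proof.
\end{pf}

\begin{proposition}\label{periodicity}
Let $R$ be a graded $\EE_2$-ring such that each $R_N$ is connective with finite homotopy groups. Let $x\in BP_d(R_w)$, with $w\geq1$ and $d>0$ even, be a comodule primitive which is not a zero divisor in $BP_*R$. Then there are $N\geq1$ and a nonzero finite spectrum $W$ with even cells such that
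$$x^N\otimes1\in BP_{dN}(R_{wN}\w\End W)$$
is in the Hurewicz image.
\end{proposition}

\begin{pf}
Replacing $R$ by $\{R_{wN}\}$, we may assume $w=1$. Take $W$ and $c$ from Lemma~\ref{line} with $\ell=2d+2$. The ring maps $BP\to MU\to BP$ allow us to work with $MU$. Consider the cosimplicial graded rings
$$B^q=R\w MU^{\w(q+1)},\qquad G^q=B^q\w\End W.$$
Since $x$ is primitive, it defines elements of the groups $\pi_dB_1^q$ compatible with all cosimplicial maps. These act on $\pi_*G^q$ as central non-zero-divisors.

\smallskip
\emph{Step 1: a connective cover of $G$.} Let $V^\bullet$ be the pullback of
$$\tau_{\geq d}B_1^\bullet\longrightarrow\Sigma^dH\pi_dB_1^\bullet\xleftarrow{\ x\ }\Sigma^dH\ZZ_{(p)},$$
where the right-hand object is constant. Each $V^q$ satisfies the hypothesis of Lemma~\ref{stab}. Let $\FF^\bullet$ be the free graded $\EE_2$-ring on $V^\bullet$. There is an $\EE_2$-map $\FF^\bullet\to B^\bullet$ sending $\xi$ to $x$. It makes $G^\bullet$ an algebra in the monoidal $\infty$-category of cosimplicial graded left $\FF^\bullet$-modules.

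Call a graded $\FF^q$-module \emph{$\lambda$-connective} if it is built, by colimits and extensions, from free modules on generators of weight $N$ and degree $t\geq\lambda N$. These modules include the unit and are closed under tensor products.

Give cosimplicial modules the t-structure generated by the free modules on such generators, placed in any cosimplicial degree \cite[Prop.~1.4.4.11]{HA}. Every module $M$ then fits in a triangle $M'\to M\to M''$, in which $M'$ is levelwise $\lambda$-connective and $\pi_t(M'')^q_N=0$ for $t\geq\lambda N$. If $M$ is levelwise $\lambda$-connective, then so is $M''$. In that case each $(M'')^q$ is right orthogonal to itself, so $M''=0$. Thus the connective objects are exactly the levelwise $\lambda$-connective ones, and the connective cover functor is lax monoidal.

Let $\widetilde G\to G$ be the connective cover of $G$. It is a map of cosimplicial graded rings. In each cosimplicial degree,
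\begin{enumerate}
\item[(a)] $\pi_t\widetilde G_N\to\pi_tG_N$ is an isomorphism for $t\geq\lambda N$;
\item[(b)] $\xi:\pi_{t-d}\widetilde G_{N-1}\to\pi_t\widetilde G_N$ is onto for $t<\lambda N$, where $\widetilde G_{-1}=0$.
\end{enumerate}
Indeed, the vanishing range of Lemma~\ref{stab} passes from $\FF^q/\xi$ to $M/\xi$ for every $\lambda$-connective $M$, and this gives (b).

\smallskip
\emph{Step 2: the homotopy of $\widetilde G$.} Write $t=dN+j$, so that $t\geq\lambda N$ means $N\leq2j$. If $j<0$, then (b) gives $\pi_{dN+j}\widetilde G_N=0$. If $j\geq0$ and $N'=\min(N,2j)$, then (a) and (b) give a surjection of cosimplicial groups
\begin{equation}\label{iso}
\pi_{dN'+j}G_{N'}\cong\pi_{dN'+j}\widetilde G_{N'}\xrightarrow{\ \xi^{N-N'}\ }\pi_{dN+j}\widetilde G_N.
\end{equation}
Its composite with the map to $\pi_*G_N$ is multiplication by a power of $x$, which is injective. So \eqref{iso} is an isomorphism, and $\pi_*\widetilde G$ is a subring of $\pi_*G$. This subring contains $x=\xi\cdot1$.

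\smallskip
\emph{Step 3: differentials.} The Bousfield--Kan spectral sequence of $\widetilde G$ is multiplicative, and $x\in E_2^{0,d}$ is central. By \eqref{iso} with $j=r-1$, the group containing $d_r(x^N)$ is a subquotient of
$$\Ext^{r,t}(R_{N'}\w\End W),\qquad t=dN'+r-1\leq(2d+1)r.$$
By the choice of $W$, this vanishes for $r>c$, whatever $N$ is.

Choose $e$ with $p^e=0$ in $\pi_0R_0$. If a power $y$ of $x$ survives to $E_r$, then $d_r(y^{p^e})=p^ey^{p^e-1}d_r(y)=0$. So some power $x^N$ is a cycle for all $d_r$ with $r\leq c$, and hence for all $r$. Its image in the spectral sequence of $G_N$ is then a permanent cycle. This is the Adams--Novikov spectral sequence of $R_N\w\End W$. It converges strongly, since that spectrum is bounded below with finite homotopy groups.
\end{pf}

\subsection{A graded Thom spectrum}
The ring in the next lemma is a version of the Mitchell--Segal filtration of $\Omega SU(k+1)$ \cite{Mit}. A graded $\EE_2$-structure of this kind appears in work of Hahn and Yuan \cite{HY}. We give a direct construction.

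\begin{lemma}\label{thom}
There is a graded $\EE_2$-ring $\XX$, with each $\XX_a$ finite and connective, such that
\begin{enumerate}
\item $\XX_1=\Sigma^\infty\CC P^{k+1}$ and $BP_*\XX=BP_*[b_0,\dots,b_k]$, where the $b_i\in BP_{2i+2}\XX_1$ are the usual generators;
\item the class $b_0^k:S^{2k}\to\XX_k$ extends over $\Sigma^{2k}MU^{(2k)}$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $\Quot_a$ be the variety of quotient $\CC[z]$-modules of $\CC[z]^{k+1}$ of dimension $a$. A point is a vector space $H$ of dimension $a$ with an endomorphism $\alpha$ and a map $\beta:\CC^{k+1}\to H$ whose image generates $H$ under $\alpha$. This variety is smooth, since the frame bundle of $H$ is an open subset of an affine space.

Let $\Quot_a^\circ$ be the subspace where all eigenvalues of $\alpha$ lie in the open unit disc. Scaling $\alpha$ shows that its inclusion is a weak equivalence. A configuration of disjoint little discs, viewed as affine maps $c_1,\dots,c_r$, acts by
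$$(H_i,\alpha_i,\beta_i)_{i=1}^r\longmapsto\Big(\bigoplus H_i,\ \bigoplus c_i(\alpha_i),\ (\beta_1,\dots,\beta_r)\Big).$$
The generation condition holds by the Chinese remainder theorem, because the $c_i(\alpha_i)$ have disjoint spectra. Thus $\coprod_a\Quot^\circ_a$ is an $\EE_2$-space, and $H$ defines an $\EE_2$-map to $\coprod_aBU(a)$. Let $\XX_a$ be the Thom spectrum of $H$. We obtain a map of graded $\EE_2$-rings $\XX\to\{MU(a)\}$. Since $\Quot_1=\CC\times\CC P^k$, we have $\XX_1=\Sigma^\infty\CC P^{k+1}$.

Hermite normal form paves $\Quot_a$ by affine spaces. They are indexed by the degrees $(a_0,\dots,a_k)$ of the diagonal entries, where $\sum a_i=a$. By Poincar\'e duality, the homology of $\XX_a$ is free and even, of rank $\binom{a+k}{k}$. Its image in
$$\bigoplus_aH_*(MU(a);\ZZ_{(p)})=\ZZ_{(p)}[b_0,b_1,\dots]$$
contains the weight $a$ part of $\ZZ_{(p)}[b_0,\dots,b_k]$, a direct summand of the same rank. So it maps isomorphically onto this summand, and (1) follows. It also follows that the cofiber of $\Sigma^{-2k}\XX_k\to MU$ is $(2k+2)$-connective, which gives (2).
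\end{pf}

By a theorem of Burklund \cite{Bur}, there is a generalized Moore spectrum $S/\mathfrak a$ of type $n$ that is an $\EE_2$-ring. Here $BP_*(S/\mathfrak a)=BP_*/\mathfrak a$, with $\mathfrak a=(p^{i_0},\dots,v_{n-1}^{i_{n-1}})$. Put $R=\XX\w S/\mathfrak a$, so that $BP_*R=(BP_*/\mathfrak a)[b_0,\dots,b_k]$.

\begin{lemma}\label{invariants}
There are primitive non-zero-divisors $x_1,\dots,x_k\in BP_*R$, homogeneous of positive weight and positive even degree, such that the image of $x_i$ in the ring $K(n)_*[b_0,\dots,b_k]/(b_0,\dots,b_{i-1})$ is a unit times a power of $b_i$.
\end{lemma}

\begin{pf}
The ring $\Lambda=K(n)_*[b_0,\dots,b_k]$ is a comodule algebra over
$$\Sigma(n)=K(n)_*[t_1,t_2,\dots]/(v_nt_j^{p^n}-v_n^{p^j}t_j).$$
The coaction $\psi$ involves only finitely many $t_j$. So it factors through a Hopf subalgebra $\Sigma'$ which is free of finite rank $r$ over $K(n)_*$. Let $y_i\in\Lambda$ be the norm of $b_i$, that is, the determinant of multiplication by $\psi(b_i)$ on the free $\Lambda$-module $\Sigma'\otimes\Lambda$. Norms for finite group schemes are invariant \cite[\S12]{Mum}, so $y_i$ is primitive. It is homogeneous of weight $r$. Modulo $(b_0,\dots,b_{i-1})$ we have $\psi(b_i)\equiv1\otimes b_i$, and therefore $y_i\equiv b_i^r$.

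The Miller--Ravenel change of rings theorem \cite[Thm.~6.1.1]{Rav86} identifies the primitives of $\Lambda$ with those of $v_n^{-1}BP_*\XX/I_n$. So, after multiplication by a power of $v_n$, the element $y_i$ lifts to a primitive of $BP_*\XX/I_n$. Lift this to $BP_*R$. The ideal $I_n/\mathfrak a$ is nilpotent and contains $p$, so the $p^e$-th power of the lift is primitive for large $e$. Call it $x_i$.

Finally, $BP_*R$ has a finite filtration whose quotients are suspensions of the domain $BP_*\XX/I_n$. The image of $x_i$ in this domain is nonzero, so $x_i$ is not a zero divisor.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{small}]
By Proposition~\ref{periodicity}, after replacing each $x_i$ by a power we may assume that $x_i\otimes1$ comes from $\pi_*(R\w\End W_i)$. Here $W_i$ is nonzero and finite, with even cells. Such a class defines a self-map of the $R$-module $R\w W_i$, shifting degree and weight. Tensoring over $R$ gives a self-map of $W_i\w Y$ for any graded $R$-module $Y$. On $K(n)$-homology it is multiplication by $x_i$.

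Put $Y^0=R$, let $Y^i$ be the cofiber of this self-map of $W_i\w Y^{i-1}$, and put $Y=Y^k$. Each weight $Y_a$ lies in $\thk(S/\mathfrak a)$.

By Lemma~\ref{invariants}, the elements $b_0,x_1,\dots,x_k$ form a homogeneous system of parameters of $\Lambda=K(n)_*[b_0,\dots,b_k]$. They therefore form a regular sequence in any order. Since $K(n)_*R$ is free of finite positive rank over $\Lambda$, induction shows that $K(n)_*Y^i$ is free of finite positive rank over $\Lambda/(x_1,\dots,x_i)$. Thus $K(n)_*Y$ is free of finite positive rank over $K(n)_*[b_0]$.

For large $a$, it follows that $Y_a$ has type exactly $n$, and that $b_0^k:\Sigma^{2k}Y_a\to Y_{a+k}$ is a $K(n)$-equivalence. Its cofiber is \emph{finite} and $K(n)$-acyclic, so it is an $L_n^f$-equivalence. By Lemma~\ref{thom}(2), this map factors as
$$\Sigma^{2k}Y_a\to\Sigma^{2k}MU^{(2k)}\w Y_a\to\XX_k\w Y_a\to Y_{a+k}.$$
Take $P=Y_a$.
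\end{pf}

\subsection{Smashing localizations}

\begin{theorem}\label{below}
Let $n\geq2$ and $\bc Z\leq\bc{A(n)}$. Every smashing localization on $L_n^f\Sp$ induces on $\LL_Z$ a localization away from one strongly dualizable object.
\end{theorem}

\begin{pf}
The spectra $C_n^fS$, $L_{n-1}^fS$ and $MU$ are $A(n)$-acyclic, hence $Z$-acyclic. In particular $Z\simeq Z\w C_{n-1}^fS\w L_n^fS$ lies in $\loc(T(n))$. The category $\LL_Z$ is the same whether it is formed in $\Sp$ or in $\T=L_n^f\Sp$.

Let $U_k=L_n^fMU^{(2k)}$, and let $P_k=L_n^fP$ with $P$ as in Theorem~\ref{small}. The thick subcategory theorem gives $\thk(P_k)=\thk(T(n))$. Since $\pi_*L_n^fS$ is countable, Theorem A applies.
\end{pf}

\begin{pf}[Proof of Theorem B]
We have $\bc{A(n)}=\bc{e_n}$, and the map $e_n\to L_n^fS$ becomes an equivalence after smashing with $e_n$. By Lemma~\ref{induced}, every smashing localization on $\LL_{A(n)}$ is induced from $L_n^f\Sp$. Now apply Theorem~\ref{below}. The localized telescope conjectures fail by Theorem~\ref{ltc}, because $\bc{A(n)\w A(n)}=\bc{A(n)}\neq\bc0$.
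\end{pf}

\begin{corollary}\label{spectra}
Let $L'$ be a smashing localization on $\Sp$ other than the identity. There are $n\geq-1$ and strongly dualizable objects $M_i\in\LL_{A(i)}$, for $2\leq i\leq n$, such that
$$\Ker L'=\loc\big(F(n+1),\ A(2)\w M_2,\ \dots,\ A(n)\w M_n\big).$$
\end{corollary}

\begin{pf}
There is an $n$ with $\Ker L_n^f\subseteq\Ker L'\subseteq\Ker L_n$; see \cite[\S4]{Bar}. The fiber $C$ of $S\to L'S$ generates $\Ker L'$. It has a finite filtration with quotients $C\w C_n^fS\simeq C_n^fS$ and
$$C\w C_{i-1}^fS\w L_i^fS\simeq C\w e_i\qquad(0\leq i\leq n),$$
where we use $C\w L_iS=0$. By Theorem B, the localization induced by $L'$ on $\LL_{A(i)}$ has a strongly dualizable generator $M_i$. The functor $e_i\w-:\LL_{A(i)}\to\Sp$ is exact and preserves coproducts. Hence $\loc(C\w e_i)=\loc(e_i\w M_i)=\loc(A(i)\w M_i)$.
\end{pf}

\section{Other localized categories}\label{sect-other}

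\subsection{Localization at ring spectra}
The next proof extends the arguments used for the $E(n)$-local category in \cite{HSt}, for the harmonic category in \cite{Wol}, and for $\Sp$ in \cite{Bar}.

\begin{proposition}\label{list}
Suppose that $A(n)\w Z=0$ for all $n$. Suppose also that either $\hfp\w Z\neq0$ or $\bc Z=\bigvee_n\bc{T(n)\w Z}$. Then every smashing localization $l$ on $\LL_Z$ is zero, the identity, or some $l_n^f$.
\end{proposition}

\begin{pf}
Let $C\to LS\to B$ be the triangle of $l$, so that $C\w B\w Z=0$. The functor $lL$ is localization at $B\w Z$, and $B=L_{B\w Z}S$ is a ring spectrum. Put $\tau=\sigma(B\w Z)$.

If $j\in\tau$, there is a ring map $B\to L_{K(j)}S$. By Lemma~\ref{facts}(3), $K(i)\w B\neq0$ for all $i\leq j$. So $\tau$ is an initial segment of $\sigma(Z)$.

Suppose $\tau$ is unbounded. By Lemma~\ref{facts}(4), $S/p$ is local for both $Z$ and $B\w Z$. Hence $C/p=0$, and $C$ is rational. If $C\neq0$, then $C\w Z\neq0$, so $0\in\sigma(Z)$ and therefore $0\in\tau$. This contradicts $C\w B\w Z=0$. Thus $l$ is the identity.

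Suppose $\tau$ is bounded. We have $\bc{B\w Z}=\bigvee_i\bc{T(i)\w B\w Z}$. This is immediate under the second hypothesis on $Z$. Under the first, $\hfp\w B=0$ and Lemma~\ref{facts}(2) applies. Since all $A(i)\w Z$ vanish, we get $\bc{B\w Z}=\bigvee_{i\in\tau}\bc{K(i)}$. If $\tau$ is empty, then $l=0$. Otherwise $\bc{B\w Z}=\bc{L_nS\w Z}$ for $n=\max\tau$, and $l=l_n=l_n^f$ by Theorem~\ref{ltc}.
\end{pf}

\begin{pf}[Proof of Theorem C]
Conditions (2) and (3) are equivalent by Theorem~\ref{ltc}. Assume (1). If $K(n)\w Z\neq0$, then $A(n)\w Z=0$ by Proposition~\ref{necessary}. If $K(n)\w Z=0$, then $T(n)\w Z=0$ by Lemma~\ref{facts}(1). So (3) holds.

By Lemma~\ref{facts}(2), $Z$ satisfies one of the two alternatives in Proposition~\ref{list}. Hence (3) implies (4). Finally (4) implies (1), since the listed localizations are generated by $LS$, $0$ and $LF(n+1)$. The spectrum $BP$ satisfies (3).
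\end{pf}

\subsection{Compact generators}
Compact objects in localized categories were studied in \cite[App.~B]{HSt}, and the first steps below are in the same spirit.\medskip

\begin{pf}[Proof of Theorem D]
Heard \cite{Hea} proved the $\GSC$ for $K(k)\vee\cdots\vee K(n)$. Conversely, suppose it holds in $\LL_Z$. Applied to the zero functor, it says that $\LL_Z$ is compactly generated.

Every object of $\LL_Z$ is a filtered colimit of localized finite spectra. So a compact $X$ is a retract of $LY$ with $Y$ finite, and is strongly dualizable. In particular the $\SDGSC$ holds. The ring spectrum $R=\End X$ is compact and self-dual in $\LL_Z$, and $X\in\loc(R)$. The functor $F(R,L-):\Sp\to\Sp$ preserves colimits and sends $S$ to $R$, so it is $R\w-$. As these $R$ generate $\LL_Z$, we obtain
$$\bc Z=\bigvee_R\bc R.$$
By Theorem C, $A(i)\w Z=0$ for all $i$.

Suppose $\sigma(Z)$ is unbounded. Then some $R/p$ is nonzero. By Lemma~\ref{facts}(4), it is a retract of $L(Y/p)=Y/p$ with $Y$ finite, so it is finite. Thus $\bc Z\geq\bc{F(m)}$ for some $m$. This forces $A(i)=0$ for all $i\geq m$, contradicting \cite{BHLS}.

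So $\sigma(Z)$ is a finite set of integers, and Lemma~\ref{facts}(2) gives $\bc Z=\bigvee_{i\in\sigma(Z)}\bc{K(i)}$. Let $k$ and $n$ be its least and greatest elements, and let $k<j<n$. We must show that $j\in\sigma(Z)$. Choose one of the rings $R$ with $K(k)\w R\neq0$.

Morava $E$-theory $E$ of height $n$ is $Z$-local, and so is a commutative $LS$-algebra. Since $R$ is a perfect $LS$-module, $M=R\w_{LS}E$ is a perfect $E$-module. For $i<n$, let $\mathfrak p_i=(p,u_1,\dots,u_{i-1})\subset\pi_0E$, with $\mathfrak p_0=0$. Let $\kappa_i$ be the $E$-module $E/\mathfrak p_i$ localized at $\mathfrak p_i$. It is nonzero, $L_n$-local, and acyclic for every Morava $K$-theory other than $K(i)$. Hence $\bc{\kappa_i}=\bc{K(i)}$. By Nakayama's lemma, $M\w_E\kappa_i\neq0$ exactly when $\mathfrak p_i$ is in the support of $\pi_*M$.

The map $S\to LS$ is a $K(k)$-equivalence, so the bar construction gives
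$$K(k)\w(R\w_{LS}\kappa_k)\simeq K(k)\w R\w\kappa_k\neq0.$$
Thus the support of $\pi_*M$ contains $\mathfrak p_k$, and hence the larger prime $\mathfrak p_j$. So $R\w_{LS}\kappa_j\neq0$, and the bar construction shows that $R\w\kappa_j\neq0$. Therefore $j\in\sigma(R)\subseteq\sigma(Z)$.
\end{pf}

The following two cases of the $\SDGSC$ are among those not decided here.

\begin{question}\label{open}
Does the $\SDGSC$ hold in $\LL_Z$ whenever $A(n)\w Z=0$ for all $n$? Does it hold whenever $\bc Z\leq\bc{A(n)}$ for some $n$?
\end{question}

Proposition~\ref{list} answers the first question when $Z$ has a nonzero finite acyclic or nonzero mod $p$ homology. For the second, Theorem~\ref{below} leaves only the smashing localizations, if there are any, that are not induced from $L_n^f\Sp$.

\begin{thebibliography}{GKRW}

\bibitem[AD]{AD} D.~W. Anderson and D.~M. Davis, \emph{A vanishing theorem in homological algebra}, Comment. Math. Helv. \textbf{48} (1973).

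\bibitem[BF]{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011).

\bibitem[Bar]{Bar} T.~Barthel, \emph{A short introduction to the telescope and chromatic splitting conjectures}, arXiv:1902.05046.

\bibitem[Bur]{Bur} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[BHLS]{BHLS} R.~Burklund, J.~Hahn, I.~Levy and T.~M. Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

\bibitem[CLM]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Efi]{Efi} A.~I. Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[GR]{GR} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

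\bibitem[GKRW]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[HY]{HY} J.~Hahn and A.~Yuan, \emph{Multiplicative structure in the stable splitting of $\Omega SL_n(\mathbb C)$}, arXiv:1710.05366.

\bibitem[Hea]{Hea} D.~Heard, \emph{The $\mathrm{Sp}_{k,n}$-local stable homotopy category}, arXiv:2108.02486.

\bibitem[HPS]{HPS} M.~J. Hopkins, J.~H. Palmieri and J.~H. Smith, \emph{Vanishing lines in generalized Adams spectral sequences are generic}, Geom. Topol. \textbf{3} (1999), 155--165.

\bibitem[HS]{HS} M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[Hov]{Hov} M.~Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, Contemp. Math. \textbf{181} (1995).

\bibitem[HP]{HP} M.~Hovey and J.~H. Palmieri, \emph{The structure of the Bousfield lattice}, Contemp. Math. \textbf{239} (1999).

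\bibitem[HSt]{HSt} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Kel]{Kel} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994).

\bibitem[Kra]{Kra} H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005).

\bibitem[KZ]{KZ} T.~Kuwagaki and B.~Zhang, \emph{Almost mathematics, persistence module, and Tamarkin category}, arXiv:2503.15933.

\bibitem[Lia]{Lia} J.~Liang, \emph{Generalized telescope conjecture}, arXiv:2609.03375.

\bibitem[Lur]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MW]{MW} H.~Miller and C.~Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra \textbf{22} (1981).

\bibitem[Mit]{Mit} S.~A. Mitchell, \emph{A filtration of the loops on $SU(n)$ by Schubert varieties}, Math. Z. \textbf{193} (1986).

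\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Rav86]{Rav86} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Rav92]{Rav92} D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton Univ. Press, 1992.

\bibitem[Rav93]{Rav93} D.~C. Ravenel, \emph{Life after the telescope conjecture}, in: Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

\bibitem[Sch]{Sch} P.~Scholze, \emph{Wild Betti sheaves}, preprint, 2025.

\bibitem[Tho]{Tho} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[Wol]{Wol} F.~L. Wolcott, \emph{Variations of the telescope conjecture and Bousfield lattices for localized categories of spectra}, Pacific J. Math. \textbf{276} (2015), 483--509; arXiv:1307.3351.

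\end{thebibliography}

\end{document}
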